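\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Optimal Bi-Lipschitz Expansion of Measurable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension $d\ge2$ a measurable subset of the unit cube can be expanded to measure $1-\gamma'\ge\frac12$ by a bi-Lipschitz map which fixes the boundary and whose Lipschitz constant is optimal for that particular set, up to a factor depending only on $d$. For every set of measure $\gamma$ in the middle of the cube, the best bi-Lipschitz constant has order $\max\{\gamma^{-1/d},1/\gamma'\}$. The best constant valid for all sets of measure $\gamma$ has order $\max\{(1-\gamma')/\gamma,(1-\gamma)/\gamma'\}$, whenever $\gamma+\gamma'<1$.
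\end{abstract}

\section{Introduction}
Basu, Sidoravicius and Sly \cite{BSS} proved that a subset of the unit square of measure $\gamma$ can be carried to a set of measure at least $1-\gamma'$ by a bijection which fixes the boundary and whose bi-Lipschitz constant is bounded by some $C_0(\gamma,\gamma')$. In this paper we find the order of the best such constant in every dimension $d\geq 2$. We also find the order of the best Lipschitz constant for each individual set.

There are two evident obstacles to expanding a set by an $L$-Lipschitz map that fixes the boundary. Volumes grow by a factor at most $L^d$, and points much closer than $1/L$ to the boundary remain near it. Our main result says that there is no other obstacle.

\subsection{Statement of the Results}
Let $d\ge2$, let $Q=[0,1]^d$, and let $\lambda$ be Lebesgue measure. The letters $C,c$ denote positive constants depending only on $d$. A map $\phi$ is \emph{$(a,b)$-bi-Lipschitz} if
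$$a|x-y|\le|\phi(x)-\phi(y)|\le b|x-y|\quad\text{for all }x,y.$$
We call $\phi$ \emph{admissible} if it is a bi-Lipschitz bijection of $Q$ and fixes every point of $\partial Q$. For a Borel set $A\subseteq Q$ of positive measure, put
$$A_r=\{x\in A:\dist(x,\partial Q)\ge r\},\qquad r(A)=\max\{r>0:\lambda(A_r)\ge r^d\}.$$

\begin{maintheorem}\label{t:main}
Let $A\subseteq Q$ be a Borel set of positive measure and let $0<\gamma'\le\frac12$. There is an admissible map $\phi$ with $\lambda(\phi(A))\ge1-\gamma'$ and
$$c\gamma'\,|x-y|\le|\phi(x)-\phi(y)|\le\frac{C}{r(A)}\,|x-y|\quad\text{for all }x,y\in Q.$$
Conversely, every admissible $\phi$ with $\lambda(\phi(A))\ge1-\gamma'$ satisfies
$$\Lip\phi\ge\frac1{8d\,r(A)},\qquad \Lip\phi^{-1}\ge\frac{2\dist(A,\partial Q)}{\gamma'}.$$
\end{maintheorem}

If $\lambda(A)=\gamma$ then $\gamma/(4d)\le r(A)\le\gamma^{1/d}$. If moreover $A\subseteq[\frac14,\frac34]^d$, then $r(A)\ge\gamma^{1/d}/2$. So for \emph{every} such set, however scattered, the two optimal constants have orders $\gamma^{-1/d}$ and $1/\gamma'$, exactly as for a ball, and one map attains both. For sets touching the boundary we do not determine the best value of $\Lip\phi^{-1}$ set by set, and we make no attempt to optimise the dependence on $d$.

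The next result is the sharp form of the theorem of \cite{BSS}, over the whole range of its parameters.

\begin{maintheorem}\label{t:uniform}
Let $\gamma,\gamma'>0$ with $\gamma+\gamma'<1$. For every Borel set $A\subseteq Q$ with $\lambda(A)=\gamma$ there is an admissible map $\phi$ with $\lambda(\phi(A))\ge1-\gamma'$ and
$$c\,\frac{\gamma'}{1-\gamma}\,|x-y|\le|\phi(x)-\phi(y)|\le C\,\frac{1-\gamma'}{\gamma}\,|x-y|\quad\text{for all }x,y\in Q.$$
For all $\gamma,\gamma'$, neither bound can be improved by more than a factor depending on $d$.
\end{maintheorem}

Most of the work goes into the following step towards Theorem \ref{t:main}.

\begin{maintheorem}\label{t:first}
For every Borel set $A\subseteq Q$ of positive measure there is an admissible $(c,C/r(A))$-bi-Lipschitz map $\phi$ with $\lambda(\phi(A))\ge c$.
\end{maintheorem}

\subsection{Related Works}
Burago and Kleiner \cite{BK} and McMullen \cite{McM} showed that a density bounded above and below need not be the Jacobian of a bi-Lipschitz map, so some loss has to be allowed in problems of this kind. The theorem of \cite{BSS} is planar and gives no explicit bound on $C_0$. Fischer and Kneuss \cite{FK} showed, using the covering theorem of Alberti, Cs\"ornyei and Preiss \cite{ACP}, that in a planar $C^{1,1}$ domain a sufficiently small set can be stretched with Jacobian at least $1+\tau$ and Lipschitz constant $1+C\tau$. The gain in area there is linear in the Lipschitz constant. In Theorem \ref{t:main} it is the full $d$-th power whenever the boundary permits.

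Laczkovich asked whether every set of positive measure has a Lipschitz map onto a cube. The planar case is due to Preiss (see \cite{ACP}), and its scale-invariant form to Matou\v sek \cite{Mat}. G\'asp\'ar \cite{Gas} recently settled all dimensions, and showed that a set of unit measure has a $1$-Lipschitz map onto a cube of side $c$. These maps need not be injective and satisfy no boundary condition. Theorem \ref{t:main} attains the same rate with homeomorphisms. For compact $A$, letting $\gamma'\to0$ in it gives a $C/r(A)$-Lipschitz map which fixes $\partial Q$ and sends $A$ onto $Q$. This is not an independent solution of Laczkovich's problem, since our Lemma \ref{l:convex} is essentially \cite[Proposition 3.1]{Gas}. That lemma is the main input to Theorem \ref{t:uniform}. It is not used for Theorem \ref{t:first}.

Stretching dyadic cubes according to the density martingale, up to a stopping time, is the idea of \cite{BSS}. Enlarging cubes generation by generation goes back at least to Bishop's work on quasiconformal maps \cite{Bis}. Factorisation into maps of small distortion is studied in \cite{DRS}, and our use of random dyadic grids follows \cite{NTV}.

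\subsection{Proofs of Theorem \ref{t:main} and Theorem \ref{t:uniform}}
We derive these results from Theorem \ref{t:first} and from Lemma \ref{l:jac} and Proposition \ref{p:small} below. Note that for $t\le\frac12$ the points of $Q$ within $t$ of $\partial Q$ have measure between $2t$ and $2dt$.

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Let $m_0<\frac12$ be the constant of Proposition \ref{p:small}. We compose up to three maps, stopping once the measure is at least $1-\gamma'$. First, if $\gamma<m_0$, Proposition \ref{p:small}(i) raises the measure to at least $\min\{m_0,1-\gamma'\}$ by a $(c,C(1-\gamma')/\gamma)$-bi-Lipschitz map.

Second, if $m_0\le\lambda(E)\le1-m_0$, apply Lemma \ref{l:jac} to $w=1+\delta(1_E-\lambda(E))$. The resulting map raises the measure of $E$ by at least $\delta m_0/2-C\delta^3$, which is at least $c$ for a suitable $\delta=\delta(d)$. After at most $C$ such steps the complement has measure at most $\min\{m_0,1-\gamma\}$.

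Third, Proposition \ref{p:small}(ii) reduces the measure of the complement to at most $\gamma'$ by a $(c\gamma'/(1-\gamma),C)$-bi-Lipschitz map.

For sharpness, let $A$ be the boundary layer of measure $\gamma$. Its width is at most $\gamma/2$, so $1-\gamma'\le d\gamma\Lip\phi$. Next, if $\dist(A,\partial Q)=t$, then $\phi(A)$ avoids the boundary layer of width $t/\Lip\phi^{-1}$, whence
\begin{equation}\label{e:lower}
\Lip\phi^{-1}\ge 2t/\gamma'.
\end{equation}
For the concentric cube of measure $\gamma$ we have $2t\ge(1-\gamma)/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:first} and then, if necessary, Theorem \ref{t:uniform} to the image. The second map is $(c\gamma',C)$-bi-Lipschitz. For the converse let $L=\Lip\phi$ and $r=1/(8dL)$. The set $\phi(A\setminus A_r)$ lies within $1/(8d)$ of $\partial Q$, so has measure at most $\frac14$. Hence $L^d\lambda(A_r)\ge\frac14$, and so $r(A)\ge r$. The last assertion is \eqref{e:lower}.
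\end{proof}

\subsection{An Overview of the Proof of Theorem \ref{t:first}}
Suppose first that $A$ is far from the boundary, and let $\mu$ be normalised Lebesgue measure on $A$. We try to send a dyadic cube $S$ onto a \emph{cube} of volume $\mu(S)$. Since shapes are restored again and again, distortion does not accumulate, and the derivative stays comparable to $\rho^{1/d}$, where $\rho\le 1/\gamma$ is the current density of $\mu$.

Where the density is nearly constant we use the map of \S\ref{s:near}. When it changes we cut the cube into small pieces and repack them. This wastes a proportion $K^{-3}$ of the mass and distorts the gaps between the pieces by $K^C$. We can afford to take for $K$ a small power of $\min\{\rho,1/(\gamma\rho)\}$, and then the total waste is small (\S\ref{s:dyadic}). Pieces which carry much of the mass cannot be packed as cubes. They are sent to regions between Lipschitz graphs until they break up (\S\ref{s:stretch}).

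For a general set, we first pull apart the cubes of a grid of mesh about $r(A)$ and move them away from the boundary. This is done so gradually that the two maps never have large derivatives at the same place (\S\ref{s:final}).

\medskip\noindent{\bf Notation.}
Cubes are parallel to the axes, and closed unless stated otherwise. We write $\ell(X)$ for the side of a cube, and $tX$ for the dilate of a box or interval about its centre. Unless a domain is specified, our deformations are bi-Lipschitz homeomorphisms of $\R^d$. Such a map is \emph{supported} in $X$ if it is the identity outside $X$, and \emph{$K$-bi-Lipschitz} means $(1/K,K)$-bi-Lipschitz. Two such maps which agree on the boundary of a cube can be glued along it. The constants of the result can be read off from almost everywhere bounds on its derivative and the inverse of its derivative. We often write compositions as products.

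\section{The Stretching Functions}
Call $\id+v$ \emph{elementary} if $\Lip v\le\frac14$.

\subsection{Densities close to one}\label{s:near}
\begin{lemma}\label{l:jac}
Let $w$ be a function on a cube $S$ with mean $1$ and $|w-1|\le\delta\le1$. There is an elementary map $\psi$ supported in $S$ with $\int_S|\det D\psi-w|\le C\delta^3\lambda(S)$.
\end{lemma}

\begin{proof}
Take $S=Q$. By Bogovski\u\i's theorem \cite{Bog}, for $1<p<\infty$ each $g\in L^p(Q)$ of mean zero is the divergence of some $u\in W_0^{1,p}$ with $\|Du\|_p\le C_p\|g\|_p$. Let $\sigma_k$ denote the sum of the principal $k\times k$ minors. Solve $\operatorname{div}u_1=w-1$ and $\operatorname{div}u_2=-\sigma_2(Du_1)$; the latter function has mean zero because $u_1$ vanishes on $\partial Q$. We get $\|Du_1\|_{4d}\le C\delta$ and $\|Du_2\|_{2d}\le C\delta^2$. For $u=u_1+u_2$,
$$\det(\I+Du)-w=\sigma_2(Du)-\sigma_2(Du_1)+\sum_{k\ge3}\sigma_k(Du)$$
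has $L^1$ norm at most $C\delta^3$. Lipschitz truncation with zero boundary values \cite{AF,DMS} gives $v\in W_0^{1,\infty}$ with $\Lip v\le\frac14$ and $\lambda\{v\ne u\}\le C\|Du\|_3^3\le C\delta^3$. Take $\psi=\id+v$.
\end{proof}

\subsection{Small sets}
\begin{lemma}\label{l:convex}
For every bounded Borel set $E$ there is a convex function $u$ on $\R^d$ with Lipschitz gradient such that $0\le D^2u\le\I$, $|\nabla u|\le C\lambda(E)^{1/d}$, and $\Delta u\ge1$ almost everywhere on $E$.
\end{lemma}

For completeness a short proof is given in the Appendix.

\begin{proposition}\label{p:small}
There is $m_0=m_0(d)\in(0,\frac12)$ such that the following hold for $0<a\le b\le m_0$ and Borel $E\subseteq Q$.
\begin{enumerate}
\item[(i)] If $\lambda(E)\ge a$, some admissible $(c,Cb/a)$-bi-Lipschitz map sends $E$ to a set of measure at least $b$.
\item[(ii)] If $\lambda(E)\le b$, some admissible $(ca/b,C)$-bi-Lipschitz map sends $E$ to a set of measure at most $a$.
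\end{enumerate}
\end{proposition}

\begin{proof}
A radial change of variables alters $a$, $b$ and the constants by bounded factors, so we may replace $Q$ by the unit ball. Suppose $\lambda(E)\le\sigma^{2d}$ with $\sigma$ small, and take $u$ from Lemma \ref{l:convex}, so that $|\nabla u|\le C\sigma^2$. In the ball put
$$\chi(x)=\min\{1,(1-|x|)/\sigma\},\qquad v=\chi\nabla u-\sigma(\chi-\chi^2/2)\,x.$$
Then $v$ vanishes on the sphere, and $Dv=M+O(\sigma)$, where
$$M=\chi D^2u+(1-\chi)\,\frac{x\otimes x}{|x|^2}.$$
We have $0\le M\le\I$, and $\operatorname{tr}M\ge1$ almost everywhere on $E$. Hence $\id+\sigma v$ is $(e^{-C\sigma^2},e^{\sigma+C\sigma^2})$-bi-Lipschitz with Jacobian at least $e^{\sigma-C\sigma^2}$ on $E$. Likewise $\id-\sigma v$ is $(e^{-\sigma-C\sigma^2},e^{C\sigma^2})$-bi-Lipschitz with Jacobian at most $e^{-\sigma+C\sigma^2}$ on $E$.

Iterate with $\sigma_k=m_k^{1/(2d)}$ and $m_{k+1}=m_k\exp(\pm(\sigma_k-C\sigma_k^2))$. For (i) start at $m_1=a$, use the plus sign, pass before each step to a subset of measure $m_k$, and stop when $m_k\ge b$. For (ii) start at $m_1=b$, use the minus sign, and stop when $m_k\le a$. The sequence $\sigma_k$ is monotone and $|\sigma_{k+1}-\sigma_k|\ge c\sigma_k^2$. So $\sum\sigma_k^2\le C$ and $\sum\sigma_k\le\log(b/a)+C$, which gives the stated constants.
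\end{proof}

\subsection{Tame maps}
\begin{definition}
For $K\ge2$, a map is \emph{$K$-tame} if it is a composition of at most $\log_2K$ elementary maps. A map is \emph{vertical} if, in some orthonormal coordinates on $\R^{d-1}\times\R$, it has the form $(z,t)\mapsto(z,h(z,t))$ with $h$ increasing in $t$.
\end{definition}

A $K$-tame map is $K$-bi-Lipschitz. Tameness is preserved under conjugation by similarities, and the constants multiply under composition. The next two lemmas are proved in the Appendix. What matters in them is that the bounds are polynomial.

\begin{lemma}\label{l:tame}
The following are $K^C$-tame: inverses of $K$-tame maps, $K$-bi-Lipschitz affine maps preserving orientation, and $K$-bi-Lipschitz vertical maps.
\end{lemma}

\begin{lemma}\label{l:insert}
Let $X_1,\dots,X_n$ be cubes with disjoint interiors in a cube $X$, with $\ell(X_i)\ge\ell(X)/K$. Let $g_i$ be $K$-tame maps such that the sets $g_i(X_i)$ lie in $X$ and have disjoint interiors. Then there is a $K^C$-bi-Lipschitz map supported in $X$ which equals $g_i$ on $(1-1/K)X_i$ for each $i$.
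\end{lemma}

\section{Dyadic Cubes and Stopping Times}\label{s:dyadic}
In this section and the next we prove the following. Given a density $f$, write $d\mu=f\,d\lambda$ and $\rho_X=\mu(X)/\lambda(X)$.

\begin{proposition}\label{p:tree}
Let $f$ be a bounded probability density vanishing outside $[-\frac14,\frac14]^d$. Let $U_1,\dots,U_n$ be disjoint open cubes, with $f\le M_j$ on $U_j$. There is a bi-Lipschitz map $\Phi$ supported in $[-1,1]^d$, with $\Lip\Phi^{-1}\le C$, such that:
\begin{enumerate}
\item[(i)] $\mu\{\det D\Phi\ge cf\}\ge\frac12$.
\item[(ii)] For almost every $x$, either $D\Phi(x)=\I$ or there is a cube $X$ with $x\in X\subseteq[-1,1]^d$ such that
$$\|D\Phi(x)\|\le C\rho_X^{1/d+1/d^2},\qquad\text{and}\qquad\|D\Phi(x)\|\le CM_j^{1/d}\ \text{ if }X\subseteq U_j.$$
\end{enumerate}
\end{proposition}

We use a small parameter $\theta\le1/(40d^2)$ and a parameter $K_0$ which is large in terms of $d$ and $\theta$. They are fixed in \S\ref{s:glue}, and until then $C$ and $c$ do not depend on them.

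\subsection{The tree}
Let $S_0=\xi+[-\frac12,\frac12]^d$, where $\xi\in[-\frac14,\frac14]^d$ will be chosen at random. Dyadic cubes are those obtained from $S_0$ by repeated halving.

Let $X$ be a dyadic cube with $\rho_X\in[2^k,2^{k+1})$, where $k\ge-3$. If $X\subseteq U_j$ and $M_j2^{-k}<2^k$, the \emph{type} of $X$ is $(U_j,k)$ and we put $\kappa=M_j2^{-k}$. Otherwise its type is $(\R^d,k)$ and $\kappa=2^k$. For a type $\alpha=(U_\alpha,k)$, let $K_\alpha$ be the least power of two which is at least $K_0\kappa^\theta$. There are finitely many possible types, they do not depend on $\xi$, and summing geometric series gives
\begin{equation}\label{e:types}
\sum_\alpha\frac{\mu(U_\alpha)}{K_\alpha}\le\frac{C}{\theta K_0}.
\end{equation}
For $X$ of type $\alpha$ put
$$K_X=K_\alpha,\quad\eta_X=K_X^{-9d},\quad N_X=K_X^{20d},\quad X^\circ=(1-2/N_X)X,\quad X^+=(1-N_X^{-2})X.$$
By definition,
\begin{equation}\label{e:slack}
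K_X\le CK_0\rho_X^\theta,\qquad\text{and}\qquad K_X\le CK_0(M_j/\rho_X)^\theta\ \text{ if }X\subseteq U_j.
\end{equation}

We build a tree of dyadic cubes with three kinds of nodes: \emph{light}, \emph{stopping} and \emph{heavy}. The top node $S_0$ is light.

\emph{Children of a light node $S$.} The \emph{stopping cubes} of $S$ are the maximal dyadic cubes $R\subseteq S$ having a dyadic subcube $R'$ of half the side with $|\rho_{R'}-\rho_S|>\rho_S/K_S$. Let $G_S$ be the part of $S$ outside them. By maximality and Lebesgue's theorem,
\begin{equation}\label{e:flat}
|\rho_R-\rho_S|\le\rho_S/K_S,\qquad|f-\rho_S|\le\rho_S/K_S\ \text{ a.e. on }G_S.
\end{equation}
The children of $S$ are the stopping cubes that meet the interior of $S^\circ$. They are the stopping nodes. (One of them may equal $S$ as a set.) As an exception to the rule above, \emph{a stopping node inherits the type of its parent}, and with it the values of $K$, $\eta$ and $N$.

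\emph{Children of a stopping or heavy node $H$.} These are the dyadic cubes $X\subseteq H^\circ$ of side $\ell(H)/N_H$ with $\rho_X\ge\max\{\frac18,K_H^{-3}\rho_H\}$. Such a child is heavy if $\mu(X)\ge\eta_H\mu(H)$, and light otherwise. Since $K_H^{-3}\le\rho_X/\rho_H\le N_H^d$, we have
\begin{equation}\label{e:slow}
K_X\le CK_HN_H^{d\theta}\le K_H^2.
\end{equation}
A heavy node has at least four times the density of its parent.

\subsection{Estimates on the tree}
\begin{lemma}\label{l:count}
For each type $\alpha$, the sum of $\mu(X)$ over the nodes of type $\alpha$ is at most $CK_\alpha^2\mu(U_\alpha)$. Consequently, summing over all nodes,
\begin{equation}\label{e:waste}
\sum_XK_X^{-3}\mu(X)\le\frac{C}{\theta K_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=(U,k)$. Define a convex function $\Gamma$ on $[0,\infty)$ by $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''=2^{-k}1_{[0,2^{k+2}]}$, and put
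$$\ce(X)=\int_X\Gamma(f)\,d\lambda-\lambda(X)\Gamma(\rho_X).$$
We have $0\le\ce(X)\le4\mu(X)$. By Jensen's inequality, $\ce(X)\ge\sum\ce(X_i)$ for non-overlapping cubes $X_i\subseteq X$.

Let $S$ be a light node of type $\alpha$, and let $\Gamma_S\ge0$ be $\Gamma$ minus its tangent at $\rho_S$. Let $R$ range over the stopping cubes of $S$, and $R'$ over all their dyadic subcubes of half the side. Each $R$ has an $R'$ with $\Gamma_S(\rho_{R'})\ge\rho_S/(2K_\alpha^2)$. Therefore
$$\ce(S)-\sum_{R'}\ce(R')=\sum_{R'}\lambda(R')\Gamma_S(\rho_{R'})+\int_{G_S}\Gamma_S(f)\,d\lambda\ge cK_\alpha^{-2}\sum_R\mu(R).$$
Every light descendant of $S$ lies in some $R'$. So the sum of the left side over all light $S$ of type $\alpha$ telescopes, and is at most $4\mu(U)$. The sets $G_S$ are essentially disjoint. This proves the bound for light nodes and for stopping nodes.

Let $H$ be heavy of type $\alpha$. Each heavy descendant of the same type has a parent contained in $H$ with density at most $2^{k-1}$. Their union thus has mass at most $2^{k-1}\lambda(H)\le\mu(H)/2$. Hence the heavy nodes of type $\alpha$ contribute at most $2\mu(U)$. Finally \eqref{e:waste} follows from \eqref{e:types}.
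\end{proof}

\begin{lemma}\label{l:good}
For $K_0$ large and a suitable $\xi$, there is a finite subtree $\ct$ containing $S_0$ whose light nodes satisfy $\sum_{S}\mu(G_S\cap S^\circ)\ge\frac34$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:count}, $\mu$-almost every point lies in finitely many nodes. The dyadic cubes of density less than $\frac18$ cover mass at most $\frac18$. The cubes rejected because $\rho_X<K_H^{-3}\rho_H$ have total mass bounded by \eqref{e:waste}. Almost every other point lies in some $G_S\cap S^\circ$ or in the layer $X\setminus X^\circ$ of some node. It therefore suffices to choose $\xi$ so that the layers cover mass at most $C/(\theta K_0)$.

Fix a type $(U,k)$, with parameters $K$ and $N$. Its nodes lie in $U$ and have densities in $[2^{k-1},2^{k+2}]$. Let $t(x)$ be the largest $t$ for which $\mu|_U$ has density at least $2^kK$ in $x+[-t,t]^d$, with $t(x)=0$ if there is none. This function does not depend on $\xi$. By Vitali's lemma, the union $O$ of the open cubes $x+(-t(x),t(x))^d$ satisfies $\lambda(O)\le C\mu(U)/(2^kK)$. For $x\in X\setminus X^\circ$, with $X$ a node of this type, there are three cases.

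{\bf Case 1:} $t(x)\ge\ell(X)$. Then the interior of $X$ lies in $O$. The union of these dyadic cubes $X$ has mass at most $2^{k+2}\lambda(O)\le C\mu(U)/K$.

{\bf Case 2:} $t(x)<\ell(X)/N$. Then the dyadic cube of side $\ell(X)/N$ in $X$ which contains $x$ has density at most $2^{d+k}K$. So these points of $X\setminus X^\circ$ have mass at most $CK\mu(X)/N$. By Lemma \ref{l:count} the total is at most $C\mu(U)/K$.

{\bf Case 3:} $t(x)<\ell(X)\le Nt(x)$. This allows at most $1+\log_2N$ dyadic lengths $\ell$, determined by $x$. For uniformly random $\xi$ and each such $\ell$, the probability that $x$ is within $\ell/N$ of a face of the grid of mesh $\ell$ is at most $C/N$. So the points of $U$ for which this happens have expected mass at most $C\mu(U)/K$.

Summing over the types with \eqref{e:types} completes the proof.
\end{proof}

From now on only nodes of $\ct$ are considered.

\section{Stretching}\label{s:stretch}
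Working down from $S_0$, we attach to each node $X$ a map $F_X$, called its \emph{chart}. On the way some nodes are \emph{pruned}, together with their descendants. At the end the charts are glued together.

\subsection{Charts for light nodes}
Each unpruned light node $S$ will be given a target cube $T_S$ with $\lambda(T_S)=\mu(S)$. We start with $T_{S_0}=S_0$. Let $w=\rho_R/\rho_S$ on each stopping cube $R$ of $S$, and $w=f/\rho_S$ on $G_S$. By \eqref{e:flat}, Lemma \ref{l:jac} applies with $\delta=1/K_S$. Let $F_S$ be the resulting map followed by the homothety from $S$ onto $T_S$. Thus $F_S$ is an elementary map followed by a homothety of ratio $\rho_S^{1/d}$, it sends $S$ onto $T_S$, and
\begin{equation}\label{e:jacerr}
\sum_R\int_R|\det DF_S-\rho_R|\le CK_S^{-3}\mu(S).
\end{equation}

\subsection{Staircases}
Let $e=(1,\dots,1)/\sqrt d$. Write points as $z+te$ with $z\in e^\perp$, and let $\pi(z+te)=z$. Choose orthonormal coordinates on $e^\perp$ so that the system $(z,t)$ is positively oriented.

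Given a cube $B_0$, cut it perpendicularly to a longest side, in a proportion chosen uniformly from $[\frac13,\frac23]$. Repeat independently in each part, forever. The closed boxes obtained are called \emph{cells}. The sides of a cell are within a factor $3$ of each other. Put $I(B_0)=[0,1]$. When $B$ is cut, divide the interval $I(B)$ in the same proportion, giving the left part to the cell with the smaller coordinates. Thus $|I(B)|=\lambda(B)/\lambda(B_0)$. For an interval $I\subseteq[0,1]$, let $B_I$ be the smallest cell whose interval contains $I$.

\begin{lemma}\label{l:stair}
\begin{enumerate}
\item[(i)] For fixed $I$ and $\Lambda\ge 1$, the probability that $|I(B_I)|>\Lambda|I|$ is at most $9/\Lambda$.
\item[(ii)] There are $\sqrt d$-Lipschitz functions $h_s$ on $e^\perp$, nondecreasing in $s\in[0,1]$, such that for $a<b$ the region $\{h_a(z)<t<h_b(z)\}$ lies in $B_{[a,b]}$ and contains the interior of every cell $B$ with $I(B)\subseteq[a,b]$.
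\end{enumerate}
\end{lemma}

\begin{proof}
An interval $I(B)\supseteq I$ is divided at a point of $I$ with conditional probability at most $3|I|/|I(B)|$. The lengths decrease at least by a factor $\frac23$ at each step, and (i) follows by summing.

Let $D_s$ be the union of the cells with $I(B)\subseteq[0,s]$ and the complement of the open positive orthant based at the lowest corner of $B_0$. If $x\in D_s$ and $y\le x$ coordinatewise, then $y\in D_s$. Indeed, suppose that $x$ lies in such a cell $B$ and $y\in B_0\setminus B$. The first cut separating $y$ from $B$ has $y$ on its lower side, so $y$ lies in a cell whose interval precedes $I(B)$. It follows that $h_s(z)=\sup\{t:z+te\in D_s\}$ is $\sqrt d$-Lipschitz. Finally, $D_b\setminus D_a\subseteq B_{[a,b]}$, while a cell with $I(B)\subseteq[a,b]$ lies in $D_b$ and has interior disjoint from $D_a$.
\end{proof}

For intervals $I=[a,b]\subseteq[0,1]$ and $J\subseteq\R$, define the vertical map
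$$V_{I,J}(z,t)=\bigl(z,\ t+h_a(z)+\tau_J(t)(h_b(z)-h_a(z))\bigr).$$
Here $\tau_J$ increases linearly from $0$ to $1$ on the middle half $\frac12J$, and is constant on either side of it.

\subsection{Charts for stopping and heavy nodes}
Fix a stopping node $R$ with parent $S$. Rescale both source and target so that $R=[0,1]^d$. This changes neither densities nor derivatives, and multiplies all masses and volumes by the same factor. Put $\epsilon=K_R^{-3}$ and $B_0=[2\epsilon,1-2\epsilon]^d$. The \emph{family} of $R$ consists of $R$ and the heavy nodes joined to it through heavy nodes only.

To each $H$ in the family we attach two intervals, starting with $I_R=[0,1]$ and $J_R=[0,\epsilon]$. Divide $I_H$ into consecutive intervals: one interval $I_X$ of length $\mu(X)/\mu(R)$ for each heavy child $X$, and a remainder $I_H^*$. In $\frac12J_H$ place, in the same order, disjoint intervals $J_X$ and $J_H^*$, each of length $\eta_H|J_H|/4$. There is room because $H$ has at most $1/\eta_H$ heavy children. Inductively,
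\begin{equation}\label{e:film}
\epsilon\,\ell(H)(\rho_H/\rho_R)^{1/(2d)}\le|J_H|\le|I_H|=\mu(H)/\mu(R).
\end{equation}
For the first inequality, note that on passing to a heavy child the ratio $|J_H|/\ell(H)$ is multiplied by $\eta_HN_H/4\ge N_H^{1/2}$, while the density is multiplied by at most $N_H^d$.

Put $B_H=B_{I_H}$ and $\Delta_H=\diam B_H$. Prune $H$ if $|I(B_H)|>K_H^3|I_H|$. By Lemma \ref{l:stair}(i) we can choose the cells so that the mass pruned is at most $9\sum_HK_H^{-3}\mu(H)$, the sum being over the family. For the remaining nodes,
\begin{equation}\label{e:diam}
c|I_H|^{1/d}\le\Delta_H\le CK_H^{3/d}|I_H|^{1/d},\qquad|I_H|^{1/d}=\ell(H)(\rho_H/\rho_R)^{1/d}.
\end{equation}

Put $\omega_R=2$, and $\omega_X=(1-2/N_H)\omega_H$ for a heavy child $X$ of $H$. Along a chain of heavy nodes no type is repeated and at most one $U_j$ occurs. So $\sum1/N_H\le C/(\theta K_0)$ along the chain, and we always have $(1-2/N_H)\omega_H\ge1$. Let $\Omega_H$ be the smallest coordinate box in $e^\perp$ containing $\pi(B_H)$, dilated by $\omega_H$. Its sides are comparable to $\Delta_H$. Let $L_H$ be the affine map of $H$ onto $\Omega_H\times J_H$ that takes the coordinate directions to the corresponding directions of the system $(z,t)$. Since $B_X\subseteq B_H$,
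\begin{equation}\label{e:nest}
\pi(B_H)\times\tfrac12J_H\subseteq L_H(H^\circ),\qquad\Omega_X\times J_X\subseteq L_H(H^\circ)\ \text{ for heavy children }X.
\end{equation}

Let $V_H=V_{I_H,J_H}$. We also need a refinement of this map. If $I_H=[a,b]$, and $([a_i,b_i],J_i)$ runs over the pairs $(I_X,J_X)$ and $(I_H^*,J_H^*)$, put
$$V_H'(z,t)=\Bigl(z,\ t+h_a(z)+\sum_i\tau_{J_i}(t)(h_{b_i}(z)-h_{a_i}(z))\Bigr).$$
Then $V_H'=V_{[a_i,b_i],J_i}$ on $e^\perp\times J_i$. By Lemma \ref{l:stair}(ii), $h_b-h_a$ is at most $\Delta_H$ and vanishes outside $\pi(B_H)$. Hence $V_H'=V_H$ outside $\pi(B_H)\times\frac12J_H$. For both maps the last component is $\sqrt d$-Lipschitz in $z$ and has $t$-derivative between $1$ and $1+8\Delta_H/(\eta_H|J_H|)$. Since $|J_H|\le C\Delta_H$, it follows that
\begin{equation}\label{e:VL}
V_HL_H\text{ and }V_H'L_H\text{ are }\Bigl(\frac{c|J_H|}{\ell(H)},\ \frac{C\Delta_H}{\eta_H\ell(H)}\Bigr)\text{-bi-Lipschitz.}
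\end{equation}

The set $V_RL_R(R)$ lies within distance $C$ of $R$. Let $\Upsilon$ apply to each of the original coordinates the continuous function which is the identity on $[\epsilon,1-\epsilon]$ and has slope $c\epsilon$ elsewhere. For $c$ small, $\Upsilon V_RL_R(R)\subseteq R^\circ$. Define
$$F_H=F_S\Upsilon V_HL_H,\qquad F_H'=F_S\Upsilon V_H'L_H.$$
By \eqref{e:nest} these maps agree outside $H^\circ$. The map $\Upsilon$ is $(c\epsilon,1)$-bi-Lipschitz. So by \eqref{e:flat}, \eqref{e:film}, \eqref{e:diam} and \eqref{e:VL}, both $F_H$ and $F_H'$ are
\begin{equation}\label{e:chart}
\bigl(c\epsilon^2(\rho_R\rho_H)^{1/(2d)},\ K_H^C\rho_H^{1/d}\bigr)\text{-bi-Lipschitz.}
\end{equation}

\subsection{Packing the light children}
Let $H$ be an unpruned member of the family, let $K=K_H$, and let $m_H$ be the total mass of its light children. Thus $|I_H^*|\ge m_H/\mu(R)$. Consider the maximal cells with $|I(B)|\le K^{-3}|I_H|$, and keep those with $I(B)\subseteq I_H^*$. Their intervals have length at least $K^{-3}|I_H|/3$, and they cover $I_H^*$ up to length $2K^{-3}|I_H|$. Translate these cells by $t_He$, where $t_H$ is the midpoint of $J_H^*$. Call the translates \emph{blocks}, and let $Y_H$ be their union.

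The blocks lie in $[\epsilon,1-\epsilon]^d$, where $\Upsilon$ is the identity. As $H$ varies, the intervals $I_H^*$ do not overlap and come in the same order as the points $t_H$. So by Lemma \ref{l:stair}(ii) the sets $Y_H$ have disjoint interiors. Comparing $\det DF_S$ with $\rho_R$ gives $\lambda(F_S(Y_H))\ge m_H-E_H$, where
$$E_H=C\epsilon\,m_H+2K^{-3}\mu(H)+\int_{Y_H}|\det DF_S-\rho_R|.$$

Put $s=(K^{-3}\mu(H))^{1/d}$. The image of a block under $F_S$ is a $C$-bi-Lipschitz image of a cube of side $s$. So all but a proportion $CK^{-3}$ of it is covered by cubes of a grid of mesh $K^{-3}s$ which lie inside it, at distance at least $K^{-3}s$ from its boundary. A light child $X$ needs a target of side $\mu(X)^{1/d}\le K^{-6}s$.

By a theorem of Meir and Moser \cite{MM}, cubes of side at most $a$ and total volume at most $(b-a)^d$ can be packed, parallel to the axes, in a cube of side $b>a$. Hence we can fill the grid cubes in turn, each up to a proportion $1-CK^{-3}$, until we run out of grid cubes or of children. This provides non-overlapping targets $T_X$ for the light children, except for some of total mass at most $E_H+CK^{-3}\mu(H)$. We prune the exceptions.

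This completes the inductive definition of the charts. Within a family we have $\sum m_H\le\mu(R)$. Using also \eqref{e:jacerr} and \eqref{e:waste}, we see that for large $K_0$ the total mass pruned from $\ct$ is at most
\begin{equation}\label{e:pruned}
C\sum_XK_X^{-3}\mu(X)\le\tfrac14.
\end{equation}

\subsection{Gluing the charts}\label{s:glue}
\begin{lemma}\label{l:glue}
Let $R$ and $S$ be as above, and put $R^\sharp=(1-1/N_R)R$.
\begin{enumerate}
\item[(i)] $R^\sharp\subseteq S^+$, and there is a $K_R^C$-bi-Lipschitz map $P_R^0$ supported in $R^\sharp$ with $F_SP_R^0=F_R$ on $R^\circ$.
\item[(ii)] For each unpruned $H$ in the family of $R$ there is a $K_H^C$-bi-Lipschitz map $P_H$ supported in $H^\circ$ with $F_H'P_H=F_X$ on $X^+$ for every unpruned child $X$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\ell(R)<\ell(S)/N_S$ then $R\subseteq S^\circ$. Otherwise $R^\sharp$ is at distance at least $\ell(S)/(2N_S^2)$ from $\partial S$. The map $\Upsilon V_RL_R$ is $K_R^C$-tame by Lemma \ref{l:tame}, since $\Upsilon$ is a product of $d$ vertical maps. It sends $R^\sharp$ into itself, so Lemma \ref{l:insert} applies with the single cube $X_1=X=R^\sharp$.

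(ii) Write $K=K_H$. We shall find $K^C$-tame maps $g_X$ with $g_X(X)\subseteq H^\circ$ and $F_H'g_X=F_X$ on $X$, such that the sets $g_X(X)$ have disjoint interiors. Then Lemma \ref{l:insert} in $H^\circ$, together with \eqref{e:slow}, gives $P_H$.

For a heavy child take $g_X=L_H^{-1}L_X$. Its linear part is diagonal, with entries comparable to $N_H\Delta_X/\Delta_H$ or equal to $N_H\eta_H/4$. These lie in $[K^{-C},K^C]$, by \eqref{e:diam} for $H$ and the lower bound in \eqref{e:diam} for $X$. The required identity holds because $V_H'=V_X$ on $e^\perp\times J_X$, and the inclusion is \eqref{e:nest}.

Now let $X$ be light, and write $I_H^*=[a,b]$ and $J=J_H^*$. Every point $(z,t)$ of $F_S^{-1}(T_X)$ lies in a block, at distance at least $\beta:=K^{-C}\Delta_H$ from its boundary. By Lemma \ref{l:stair}(ii),
$$h_a(z)+t_H<t<h_b(z)+t_H,\qquad h_b(z)-h_a(z)\ge\beta.$$
Its preimage under $V_H'$ therefore lies in $\pi(B_H)\times\frac12J$. At that preimage $V_H'$ agrees with
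$$\widehat V(z,t)=\bigl(z,\ t+h_a(z)+\beta\tau(t)+\tau_J(t)(h_b(z)-h_a(z)-\beta)_+\bigr),$$
where $\tau$ is the affine function equal to $\tau_J$ on $\frac12J$. So we may take
$$g_X=(\widehat VL_H)^{-1}F_S^{-1}F_X.$$
The last component of $\widehat V$ is $C$-Lipschitz in $z$, and its $t$-derivative lies between $1+2\beta/|J|$ and $1+2\Delta_H/|J|$. Hence $\widehat V$, precomposed with the vertical dilation by $|J_H|/\Delta_H$, is a $K^C$-bi-Lipschitz vertical map. By Lemma \ref{l:tame}, $\widehat VL_H$ is a $K^C$-tame map composed with a homothety of ratio $\Delta_H/\ell(H)$. Thus $g_X$ is a $K^C$-tame map composed with a homothety of ratio $(\rho_X/\rho_S)^{1/d}\ell(H)/\Delta_H$. This ratio lies in $[K^{-C},K^C]$ by \eqref{e:diam}, so $g_X$ is $K^C$-tame.

The sets $L_Hg_X(X)$ for heavy children lie over the disjoint intervals $J_X$. Those for light children lie over $J_H^*$, and they have disjoint interiors because the cubes $T_X$ do.
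\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
Start with $F_{S_0}$, which is supported in $S_0$, and go down the finite tree of unpruned nodes. When a light or heavy node $X$ is reached, the current map will equal $F_X$ on $X^+$. At a light node $S$, replace the current map by $F_SP_R^0$ on $R^\sharp$, for each child $R$. At a stopping or heavy node $H$ the current map equals $F_H$ on $H^\circ$, and we replace it there by $F_H'P_H$. By Lemma \ref{l:glue} each replacement preserves the boundary values and maintains the inductive hypothesis. Let $\Phi$ be the final map.

For an unpruned light node $S$ we have $\Phi=F_S$ on $G_S\cap S^\circ$. Almost everywhere on this set $\det D\Phi\ge c\rho_S\ge cf$, by \eqref{e:flat}. So (i) follows from Lemma \ref{l:good} and \eqref{e:pruned}.

At almost every $x\in S_0$, $D\Phi(x)$ is the derivative of $F_S$, $F_SP_R^0$ or $F_H'P_H$, for a node containing $x$. In the first two cases, and in the third if $H=R$, its singular values lie between $K_S^{-C_1}\rho_S^{1/d}$ and $K_S^{C_1}\rho_S^{1/d}$. If $H$ is heavy, \eqref{e:chart} shows that they lie between
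$$(K_SK_H)^{-C_1}(\rho_S\rho_H)^{1/(2d)}\quad\text{and}\quad K_H^{C_1}\rho_H^{1/d}.$$
Here $C_1$ depends only on $d$. Now fix $\theta$ with $C_1\theta\le1/d^2$, and then fix $K_0$. The densities of light and heavy nodes are at least $\frac18$, and $1/d^2\le1/(2d)$. So by \eqref{e:slack} the lower bounds are at least $c$, and the upper bounds give (ii) with $X=S$ or $X=H$.
\end{proof}

\section{Proof of Theorem \ref{t:first}}\label{s:final}
{\bf Step 1: Normalisation.} Let $r=r(A)$ and $n=\lceil100d/r\rceil$. Rescale $Q$ to $Q^*=[-2n-2,2n+2]^d$. The set $A_r$ now has measure at least $(400d)^d$ and distance at least $400d$ from the boundary. By averaging, some translate of it by a vector of $[0,2]^d$ meets $2\Z^d+[-\frac14,\frac14]^d$ in measure at least $1$. An elementary map supported in $Q^*$ realises this translation on $A_r$. After applying it and passing to a subset, we may assume that
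$$\lambda(A)=1,\qquad A\subseteq\bigcup_{|j|_\infty<n}\bigl(2j+[-\tfrac14,\tfrac14]^d\bigr).$$
It suffices to construct a $(c/n,C)$-bi-Lipschitz bijection $Q^*\to[-2,2]^d$ which equals $x/(n+1)$ on the boundary and sends $A$ to a set of measure at least $c$.

\medskip\noindent{\bf Step 2: Opening the grid.} For $j\in\Z^d$ with $|j|_\infty\le n$, let $Q_j=2j+[-1,1]^d$ and $m_j=\lambda(A\cap Q_j)$. For $1\le l\le d$ put
$$w_{l,k}=\frac1n+\sum_{j:\,j_l=k}m_j\quad(|k|<n),\qquad w_{l,\pm n}=8.$$
Let $p=d^2$, let $C_2=4p\,8^p$, and let $b(u)=\dist(|u|,[0,\frac12]\cup\{1\})$. Define increasing functions $\zeta_l$ on $[-2n-1,2n+1]$ by
$$\zeta_l'(2k+u)=\frac1n+C_2w_{l,k}\,b(u)^{p-1}\qquad(|u|\le1),$$
normalised to have range $[-L,L]$. The number $L$ does not depend on $l$, and $c\le L\le C$. The choice of $C_2$ ensures that
\begin{equation}\label{e:gap}
\zeta_l\text{ increases by at least }4w_{l,k}\text{ on each of the intervals }2k\pm[\tfrac78,1].
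\end{equation}
Since $\sum_{|k|<n}w_{l,k}<3$, the two end intervals are long enough that $\zeta_l$ maps $[-2n+1,2n-1]$ into $[-L/4,L/4]$.

Let $Z(x)=(\zeta_1(x_1),\dots,\zeta_d(x_d))$. Let $\chi$ be $1$ on $[0,\frac58]$, $0$ on $[\frac78,1]$, and linear in between. Define
$$\Psi(2j+u)=Z(2j+u)+m_j\chi(|u|_\infty)\,u\qquad(|u|_\infty\le1).$$
This map is $C$-Lipschitz. Its derivative is the diagonal matrix with entries $\zeta_l'+m_j\chi$, plus a term which is present only when $\frac58<|u|_\infty<\frac78$. That term occupies the single column $l$ with $|u_l|=|u|_\infty$, and has $\ell^1$ norm at most $4dm_j$. For this $l$ we have $b(u_l)\ge\frac18$, so $\zeta_l'\ge\frac1n+4dm_j$. Thus in every column of $D\Psi$ the diagonal entry exceeds the sum of the moduli of the other entries by at least $1/n$. This property survives averaging along segments, so
$$|\Psi(x)-\Psi(x')|_1\ge|x-x'|_1/n.$$
As $\Psi=Z$ on each $\partial Q_j$, the map $\Psi$ is a $(c/n,C)$-bi-Lipschitz bijection from $[-2n-1,2n+1]^d$ onto $[-L,L]^d$, with $\Psi(Q_j)=Z(Q_j)$.

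Put $y_j=Z(2j)$ and $s_j=\frac1n+m_j$. For $|u|_\infty\le\frac12$ we have $\Psi(2j+u)=y_j+s_ju$. Let
$$U_j=y_j+s_j(-\tfrac12,\tfrac12)^d,\qquad A^j=\Psi(A\cap Q_j)\subseteq y_j+s_j[-\tfrac14,\tfrac14]^d.$$
The function $f=\sum_js_j^{-d}1_{A^j}$ is a probability density vanishing outside $[-L/4,L/4]^d$, and $\mu(A^j)=m_j$. Apply Proposition \ref{p:tree}, rescaled by $L$, with $M_j=s_j^{-d}$. We obtain $\Phi$ supported in $[-L,L]^d$. By part (i),
$$\lambda(\Phi\Psi(A))=\int_{\{f>0\}}\det D\Phi\ge c.$$

\medskip\noindent{\bf Step 3: The map $\Phi\Psi$ is $C$-Lipschitz.} Let $x=2i+u\in Q_i$ be a typical point, and $y=\Psi(x)$. If $D\Phi(y)=\I$ there is nothing to prove, so let $X\ni y$ be the cube of Proposition \ref{p:tree}(ii), and put $\ell=\ell(X)\le C$. If $X\subseteq U_j$ for some $j$, then $D\Psi(x)=s_j\I$ and $\|D\Phi(y)\|\le C/s_j$, as required.

Otherwise let $\mathcal J$ be the set of $j$ such that $X$ meets $A^j$. It is nonempty because $\rho_X>0$. For $j\in\mathcal J$, the cube $X$ meets $A^j$ and leaves $U_j$. So $s_j\le4\ell$, and $y_j$ is within $\ell$ of $X$ in the maximum norm.

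If $\mathcal J=\{j\}$, then $\mu(X)\le m_j\le4\ell$. If $\mathcal J$ has more than one element, choose a coordinate $l$ which is not constant on $\mathcal J$, and let $k_-<k_+$ be its extreme values there. By \eqref{e:gap},
$$\mu(X)\le\sum_{k=k_-}^{k_+}w_{l,k}\le\zeta_l(2k_+)-\zeta_l(2k_-)\le3\ell.$$
In both cases $\rho_X\le4\ell^{1-d}$, and so
\begin{equation}\label{e:DPhi}
\|D\Phi(y)\|\le C\ell^{-(d-1)(d+1)/d^2}=C\ell^{-(1-1/p)}.
\end{equation}

Fix $j\in\mathcal J$, so that $|y-y_j|_\infty\le2\ell$. Put $m=m_i$ if $|u|_\infty\le\frac78$, and $m=0$ otherwise. Then $|y-Z(x)|_\infty\le m$. We claim that $m\le4\ell$. This is clear if $i=j$ or $m=0$. In the remaining case \eqref{e:gap} gives $|Z(x)-y_j|_\infty\ge4m$, so $3m\le2\ell$. This proves the claim, and it follows that $|Z(x)-y_j|_\infty\le6\ell$.

Any interval joining $x_l$ to an even integer contains a part of $[2i_l-1,2i_l+1]$ on which $b$ runs from $b(u_l)$ to $0$. Integrating $\zeta_l'$ over that part, we get
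$$w_{l,i_l}\,b(u_l)^p\le|\zeta_l(x_l)-\zeta_l(2j_l)|\le6\ell.$$
As $w_{l,i_l}\le8$ and $1/n\le s_j\le 4\ell$, we conclude that
$$\|D\Psi(x)\|\le C\Bigl(\frac1n+m+\max_lw_{l,i_l}b(u_l)^{p-1}\Bigr)\le C\ell^{1-1/p}.$$
Together with \eqref{e:DPhi} this shows that $\|D(\Phi\Psi)\|\le C$ almost everywhere.

\medskip\noindent{\bf Step 4: The boundary.} We have shown that $L^{-1}\Phi\Psi$ is a $(c/n,C)$-bi-Lipschitz bijection from $[-2n-1,2n+1]^d$ onto $[-1,1]^d$, equal to $L^{-1}Z$ on the boundary. Write a remaining point of $Q^*$ as $x=(2n+1+t)z$, with $|z|_\infty=1$ and $0\le t\le1$, and send it to $(1+t)Z_t(z)$, where
$$Z_t(z)=(1-t)L^{-1}Z((2n+1)z)+tz.$$
In each coordinate $Z_t$ is an increasing bijection of $[-1,1]$ with slopes in $[c,Cn]$. So it maps $\partial[-1,1]^d$ bijectively onto itself. As functions of $x$, $t$ is $1$-Lipschitz and $z$ is $C/n$-Lipschitz, so the extension is $C$-Lipschitz. Conversely, the image point determines $t$, through its maximum norm, and then $z$, both in a $C$-Lipschitz way. So the inverse of the extension is $Cn$-Lipschitz. The extension agrees with $L^{-1}Z$ at $t=0$ and with $x/(n+1)$ at $t=1$. We have thus constructed the map required in Step 1, and Theorem \ref{t:first} is proved. \qed

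\appendix
\section{Proofs of the Auxiliary Lemmas}
The variational problem in the first proof is modelled on the dual problem for projections in convex order \cite{GJ}.

\begin{proof}[Proof of Lemma \ref{l:convex}]
We may assume $\lambda(E)>0$. Let $B$ be the closed ball about $0$ of volume $2\lambda(E)$. For $g\in C(B)$ put
$$w_g(y)=\max_{q\in B}\,(q\cdot y-g(q)),\qquad u_g(x)=\min_y\,\bigl(w_g(y)+\tfrac12|x-y|^2\bigr).$$
By the standard properties of Moreau envelopes, $u_g$ is convex with $1$-Lipschitz gradient, the minimum is attained at $y_g(x)=x-\nabla u_g(x)$, and $\nabla u_g(x)\in\partial w_g(y_g(x))\subseteq B$.

The functional $\mathcal F(g)=\int_Eu_g+\frac12\int_Bg$ is continuous, and is unchanged by adding a constant to $g$. Let $Y$ be a compact set containing $E-B$, and put $\tilde g(q)=\max_{y\in Y}(q\cdot y-w_g(y))$. Then $\tilde g\le g$, and $w_{\tilde g}\le w_g$ on $Y$, so $\mathcal F(\tilde g)\le\mathcal F(g)$. The functions $\tilde g$ are uniformly Lipschitz. Hence $\mathcal F$ has a minimiser $g$. Put $u=u_g$.

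Let $E'$ be the set of $x\in E$ such that $w_g$ is differentiable at $y_g(x)$. For $x\in E'$, the maximum defining $w_g(y_g(x))$ is attained only at $q=\nabla u(x)$. So for continuous $\zeta\ge0$ and $t\downarrow0$,
$$u_{g+t\zeta}(x)\le u(x)-t\zeta(\nabla u(x))+o(t)\qquad(x\in E').$$
Also $u-t\|\zeta\|_\infty\le u_{g+t\zeta}\le u$ everywhere. By minimality and Fatou's lemma, $\int_{E'}\zeta(\nabla u)\le\frac12\int_B\zeta$. For compact $E''\subseteq E'$, let $\zeta$ decrease to the indicator of $\nabla u(E'')$. We get
$$\lambda(E'')\le\tfrac12\lambda(\nabla u(E''))\le\tfrac12\lambda(E'').$$
Hence $E'$ is null. The Lipschitz map $y_g$ sends $E\setminus E'$ into the null set where $w_g$ is not differentiable. By the area formula, $\det(\I-D^2u)=0$ almost everywhere on $E$. There $D^2u\ge0$ has the eigenvalue $1$, so $\Delta u\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tame}]
For a map $V$ let $V_s=(1-s)\id+sV$. When $V_s$ is invertible,
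\begin{equation}\label{e:path}
V_{s'}V_s^{-1}=\id+(s'-s)\,(V-\id)\circ V_s^{-1}.
\end{equation}
If $V$ is the inverse of an elementary map, then $\Lip(V-\id)\le\frac13$, and \eqref{e:path} with $s=0,\frac12$ writes $V$ as a product of two elementary maps. This deals with inverses. For affine maps use the polar decomposition $e^Xe^Y$ of the linear part, where $X$ is antisymmetric with $\|X\|\le\pi$ and $Y$ is symmetric with $\|Y\|\le\log K$.

Let $V(z,t)=(z,h(z,t))$ be vertical. Conjugating by the dilation $(z,t)\mapsto(Kz,t)$, we may assume $|\nabla_zh|\le1$. Put $q=\partial_th\in[1/K,K]$ and $q_s=1-s+sq$. The only nonzero component of $(V-\id)\circ V_s^{-1}$ has gradient $(\nabla_zh,q-1)/q_s$. Since $q_s\ge\max\{1-s,1/K\}$ and $q/q_s\le\min\{1/s,K\}$, its norm is at most $C/(K^{-1}+\min\{s,1-s\})$. So \eqref{e:path} is elementary when $s'-s\le c(K^{-1}+\min\{s,1-s\})$, and $C\log K$ such steps lead from $0$ to $1$.
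\end{proof}

\begin{proof}[Proof of Lemma \ref{l:insert}]
Take $X=Q$, so $n\le K^d$. Let $p_i$ be the centre of $X_i$, and $q_i=g_i(p_i)$.

{\bf Step 1: Straightening.} Given a ball $B(p,t)$, let $\varpi$ be the radial $2$-Lipschitz map which collapses $B(p,t/2)$ to $p$ and is the identity outside $B(p,t)$. If $\id+v$ is elementary, then $\id+v\circ\varpi$ is $2$-bi-Lipschitz, agrees with $\id+v$ at $p$ and outside $B(p,t)$, and is a translation on $B(p,t/2)$. Apply this to the successive factors of $g_i$, at the successive images of $p_i$, with radii $\frac1{2K},\frac1{4K},\dots$. We get a $K$-bi-Lipschitz map $\tilde g_i$ which equals $g_i$ outside $X_i$, and equals the translation by $q_i-p_i$ on $B(p_i,a)$, where $a=K^{-2}/2$.

{\bf Step 2: Moving the points.} We construct a $K^C$-bi-Lipschitz map $T$ supported in $Q$ which equals the translation by $q_i-p_i$ on $B(p_i,K^{-C})$ for each $i$. The open balls $B(p_i,a)$ are disjoint and lie in $Q$, and the same holds for the balls $B(q_i,a)$. Moving each point by at most $a/100$, we can make the first coordinates of the $p_i$ differ pairwise by at least $a'=a/(1000n)$, and likewise the second coordinates of the $q_i$. These moves are realised by elementary maps supported in the balls, which are translations on the balls of half the radius.

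Now change the coordinates of the $p_i$ into those of the $q_i$ one at a time, in the order $2,\dots,d,1$. In each of these $d$ moves the points travel along parallel lines which are at least $a'$ apart, and they stay at least $a/2$ from $\partial Q$. In the tube of radius $a'/2$ about each line use the map
$$(z,t)\mapsto\bigl(z,\ t+\chi(z)(k(t)-t)\bigr).$$
Here $\chi$ is a $C/a'$-Lipschitz cutoff equal to $1$ in the tube of half the radius. The function $k$ is an increasing piecewise linear bijection of $[0,1]$, with slopes in $[ca,C/a]$, which is the required translation within $a/4$ of the point. Composing these maps gives $T$.

{\bf Step 3: Conclusion.} Let $Z_i$ be a $K^C$-bi-Lipschitz map supported in $X_i$, radial for the maximum norm, which sends $(1-1/K)X_i$ into the ball about $p_i$ on which $T=\tilde g_i$. The maps $W_i=g_iZ_i^{-1}\tilde g_i^{-1}$ are supported in the non-overlapping sets $g_i(X_i)$. Hence
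$$P=(W_1\cdots W_n)\,T\,(Z_1\cdots Z_n)$$
is $K^C$-bi-Lipschitz and supported in $Q$. On $(1-1/K)X_i$ it equals $W_i\tilde g_iZ_i=g_i$.
\end{proof}

\end{document}
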